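\documentclass[11pt,a4paper,reqno]{amsproc}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Spectral shift and reverse Wegner estimate]{Elementary proofs of the averaged spectral shift bound and the reverse Wegner estimate for random Schr\"odinger operators on $\R^d$}
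\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietlein, Gebert, Hislop, Klein and M\"uller proved two estimates for alloy-type random Schr\"odinger operators in the localised regime: a surface-order bound on the averaged spectral shift between Dirichlet and Neumann boundary conditions and, as a consequence, a reverse Wegner estimate. Gebert later removed the localisation hypothesis. We give short proofs of both estimates that are independent of each other and do not assume localisation. The spectral shift bound follows from the IMS formula, the Poincar\'e inequality and spectral averaging. The reverse Wegner estimate follows because a compactly supported approximate eigenfunction forces an eigenvalue crossing.
\end{abstract}

\maketitle

\section{Introduction}

When a Dirichlet boundary condition is relaxed to a Neumann condition, some eigenvalues move below a given energy. On the lattice, a rank argument bounds their number by the size of the surface involved. On $\R^d$ with $d\ge2$ the perturbation has infinite rank, and Kirsch \cite{Ki} showed that even a fixed local perturbation of the Laplacian can move arbitrarily many eigenvalues across a given energy as the volume grows.

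Dietlein, Gebert, Hislop, Klein and M\"uller \cite{DGHKM} discovered that, for random operators, a bound by the surface area holds in expectation at localised energies. Their proof combines the decay of fractional moments with a contour integral, a geometric resolvent equation and Combes--Thomas estimates in Schatten classes. Gebert \cite{Ge} extended the bound to all energies. He changes the boundary condition piece by piece, estimates differences of high resolvent powers in Schatten quasi-norms, and applies the weak-$L^1$ resolvent bound of \cite{AENSS}. Both papers then use Dirichlet--Neumann bracketing to deduce a reverse Wegner estimate, and hence a positive lower bound on the density of states. The lattice version of that lower bound goes back to \cite{We,Je,HM}.

Here we prove both estimates without these tools. For the spectral shift bound, Theorem~\ref{th:ssf}, a single cut-off replaces the change of boundary condition by the indicator function of a layer around the surface. This bounded potential is then handled by first-order perturbation theory. The reverse Wegner estimate, Theorem~\ref{th:lower}, turns out to need no spectral shift bound and no bracketing. A suitable shift of finitely many coupling constants makes the given energy an eigenvalue, whatever the remaining potential and the outer boundary are.

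\section{Model and results}

As in \cite{DGHKM}, we study the operator
\[
 H=H_\omega:=H_0+V_\omega,\qquad V_\omega:=\sum_{k\in\Z^d}\omega_ku_k,
\]
on $L^2(\R^d)$, $d\ge1$, under the following hypotheses.
\begin{itemize}
\item[(K)] $H_0=-\Delta+V_0$, where $V_0$ is real, bounded and $\Z^d$-periodic.
\item[(V1)] The $\omega_k$ are independent, with a common bounded density $\rho$ supported in $[0,1]$.
\item[(V2)] $u_k=u(\,\cdot-k)$ for a bounded, compactly supported $u\ge0$, and $U:=\sum_ku_k$ satisfies $0<C_{u,-}\le U\le C_{u,+}<\infty$.
\end{itemize}
We put $\Sigma_0:=\sigma(H_0)$, $\Lambda_L:=(-L/2,L/2)^d$ and $\Lambda_l(x_0):=x_0+\Lambda_l$. The Dirichlet restriction of $H$ to $\Lambda_L$ is $H_L$. For self-adjoint operators $A,A'$ that are bounded below and have compact resolvent, the counting function and the spectral shift function are
\[
 N(E,A):=\Tr\id_{(-\infty,E]}(A),\qquad \xi(E,A,A'):=N(E,A)-N(E,A').
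\]
The integrated density of states is $E\mapsto\lim_{L\to\infty}L^{-d}\,\E[N(E,H_L)]$, see \cite{PF}. Its derivative $n$, defined almost everywhere, is the density of states.

\subsection{Lower bound on the density of states}
For the first result we also assume
\begin{itemize}
\item[(V1$'$)] $\rho\ge\rho_->0$ almost everywhere on $[0,1]$.
\end{itemize}
We work in the set of energies
\[
 \Sigma^\circ:=\bigcup_{0<\tau<1}\sigma(H_0+\tau U).
\]
The statements in \cite{DGHKM,Ge} use the interior $\Int(\Sigma_0+[0,C_{u,-}])$ instead. We call a point $E$ of that interior \emph{exceptional} if $U=C_{u,-}$ almost everywhere and $\Sigma_0\cap(E-C_{u,-},E)=\emptyset$. This happens only when $U$ is constant and $H_0$ has a gap whose length is exactly that constant.

\begin{theorem}\label{th:lower}
Assume {\upshape(K)}, {\upshape(V1)}, {\upshape(V1$'$)} and {\upshape(V2)}. For each compact interval $I\subset\Sigma^\circ$ there are $c_I,L_0>0$ such that
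\begin{equation}\label{eq:lower}
 \E\big[\Tr\id_{[E_1,E_2]}(H_L)\big]\ge c_I\,(E_2-E_1)\,L^d
\end{equation}
for all $E_1<E_2$ in $I$ and all $L>L_0$. The set $\Sigma^\circ$ contains every non-exceptional point of $\Int(\Sigma_0+[0,C_{u,-}])$.
\end{theorem}

Dividing by $L^d$ and letting $L\to\infty$ gives the following.

\begin{corollary}
Under the same hypotheses, $n(E)\ge c_I$ for almost every $E\in I$.
\end{corollary}

\begin{remarks}
(i) Exceptional energies are not excluded in the statements of \cite{DGHKM,Ge}, but they have to be. By Proposition~\ref{pr:exc}, the estimate \eqref{eq:lower} is false for every interval $I$ of positive length that contains one. The proof in \cite[Sect.~3.2]{DGHKM} omits them tacitly, as it takes the energy to lie in $\Sigma_0+(0,C_{u,-})$. Thus Theorem~\ref{th:lower} covers every case in which the conclusion stated in those papers is true.

(ii) Shifting a block of coupling constants by a common amount is Wegner's idea \cite{We}, also used in \cite{HM,DGHKM}. Our simplification is to replace the decoupling that follows it there by Lemma~\ref{le:cross}, an application of the Birman--Schwinger principle. For Jacobi matrices, Birman--Schwinger conditions for the positivity of averaged spectral measures appear in \cite{dRMS}.
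\end{remarks}

\subsection{Bounds on the spectral shift function}
Let $l>0$, $x_0\in\R^d$ and $\Gamma:=\partial\Lambda_l(x_0)$. We treat two kinds of domain at once:
\begin{equation}\label{eq:G}
 G=\Lambda_l(x_0),\qquad\text{or}\qquad G=\Lambda_L\setminus\overline{\Lambda_l(x_0)}\quad\text{with }\ \overline{\Lambda_l(x_0)}\subset\Lambda_L .
\end{equation}
Let $H_G^D$ and $H_G^N$ be the restrictions of $H$ to $G$ with a Dirichlet and a Neumann condition on $\Gamma$, respectively. In the second case both have a Dirichlet condition on $\partial\Lambda_L$.

\begin{theorem}\label{th:ssf}
Assume {\upshape(K)}, {\upshape(V1)} and {\upshape(V2)}. For each $E_+\in\R$ there is a constant $C$ such that
\[
 0\le\E\big[\xi(E,H_G^N,H_G^D)\big]\le C\,(1+l)^{d-1}
\]
for all $E\le E_+$ and all domains $G$ in \eqref{eq:G}.
\end{theorem}

Write $G_1,G_2$ for the two domains in \eqref{eq:G}. The form inequalities $H^N_{G_1}\oplus H^N_{G_2}\le H_L\le H^D_{G_1}\oplus H^D_{G_2}$ immediately give a bound for the insertion of a boundary.

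\begin{corollary}
Under the same hypotheses, for $\star\in\{D,N\}$ and $E\le E_+$,
\[
 \E\big[\,|\xi(E,H_L,H^\star_{G_1}\oplus H^\star_{G_2})|\,\big]\le 2C\,(1+l)^{d-1}.
\]
\end{corollary}

\begin{remarks}
(i) Fix any $l_0>0$. For $l\ge l_0$ we obtain the bounds $Cl^{d-1}$ of \cite[Sect.~2.2]{DGHKM} and \cite{Ge}, uniformly in $L$ and $x_0$, and with no condition on $\dist(\Gamma,\partial\Lambda_L)$. For the second domain, \cite{DGHKM} states the bound $Cl^{d-1}$ for all $l>0$, whereas \cite{Ge} takes $l\ge1$. Proposition~\ref{pr:small} shows that a lower bound on $l$ is necessary if $d\ge2$.

(ii) Lemma~\ref{le:ims} rests on the IMS formula \cite[Sect.~3.1]{CFKS}. Deterministic comparisons of Dirichlet and Neumann counting functions such as \cite{DIM} involve a shift of the energy, which costs a volume term. We keep the cut-off error as a potential near $\Gamma$. Bounding an averaged spectral shift by a Wegner estimate is an idea of Combes, Hislop and Klopp \cite{CHK}.

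(iii) Lemma~\ref{le:local} is a local Wegner estimate in the sense of Combes, Germinet and Klein \cite{CGK}. We prove it by inserting an Agmon weight \cite{Ag} into the argument by which Combes and Hislop \cite{CH20} derive the ordinary Wegner estimate from the Poincar\'e inequality.
\end{remarks}

Sections~\ref{sec:lower} and~\ref{sec:ssf} prove the two theorems and share only Lemma~\ref{le:family}. The Appendix shows that the two restrictions just discussed are necessary. It is not used in the proofs.

\section{Proof of Theorem \ref{th:lower}}\label{sec:lower}

\subsection{Monotone families}
The first lemma is known. Part (i) is the Birman--Solomyak formula \cite{BS}, and part (ii), needed in Section~\ref{sec:ssf}, is spectral averaging \cite{KS,CH94}. We include a proof along the lines of \cite{CH20}.

\begin{lemma}\label{le:family}
Let $A$ be self-adjoint and bounded below with compact resolvent, and let $B\ge0$ be bounded. Let $a<b$, let $J$ be a bounded interval, and put $P_t:=\id_J(A+tB)$.
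\begin{itemize}
\item[(i)] We have
\[
 \int_a^b\Tr(BP_t)\,dt=\int_J\xi(E,A+aB,A+bB)\,dE .
\]
This is at least $|J|$ if each $E\in J$ is an eigenvalue of $A+tB$ for some $t\in[a,b]$.
\item[(ii)] For every vector $g$, $\ \int_a^b\|P_tB^{1/2}g\|^2\,dt\le|J|\,\|g\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Rellich's theorem \cite[Thm.~VII.3.9]{Ka}, $A+tB$ has an orthonormal basis of eigenvectors $\phi_n(t)$ with eigenvalues $\lambda_n(t)$, all analytic in $t$. Put $v_n(t):=B^{1/2}\phi_n(t)$. Self-adjointness gives
\begin{equation}\label{eq:two}
 \big(\lambda_n(t)-\lambda_m(s)\big)\langle\phi_m(s),\phi_n(t)\rangle=(t-s)\langle v_m(s),v_n(t)\rangle .
\end{equation}
Taking $m=n$ and $s\to t$ yields $\lambda_n'=\|v_n\|^2$. So constant branches contribute to neither integral over $t$, and on the other branches $\lambda_n'>0$ except at isolated points.

The substitution $E=\lambda_n(t)$ shows that both sides in (i) equal $\sum_n|J\cap[\lambda_n(a),\lambda_n(b)]|$. Under the additional hypothesis these intervals cover $J$, which proves (i).

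The same substitution turns the integral in (ii) into
\[
 \int_J\ \sum_{n:\ \lambda_n(a)<E<\lambda_n(b)}\frac{|\langle v_n(t_n),g\rangle|^2}{\|v_n(t_n)\|^2}\,dE,\qquad t_n:=\lambda_n^{-1}(E).
\]
For $m\ne n$ we have $v_m(t_m)\perp v_n(t_n)$. If $t_m\ne t_n$, this is \eqref{eq:two}. If $t_m=t_n=t$, divide \eqref{eq:two} by $t-s$ and let $s\to t$. Bessel's inequality now gives (ii).
\end{proof}

\subsection{Forcing an eigenvalue crossing}
The hypotheses of the next lemma involve the potential only on the support of $\psi$. This is why no decoupling will be needed.

\begin{lemma}\label{le:cross}
Let $A$ be a Dirichlet Schr\"odinger operator on $\Lambda_L$ with bounded potential, and let $B\ge0$ be a bounded function. Suppose that $E\in\R$, $c,\delta>0$ and a normalised $\psi\in C_c^\infty(\Lambda_L)$ satisfy
\[
 B\ge c\ \text{ on }\supp\psi,\qquad\|(A-E)\psi\|\le c\,\delta .
\]
Then $E$ is an eigenvalue of $A+tB$ for some $t\in[-\delta,\delta]$.
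\end{lemma}

\begin{proof}
We may assume $E\notin\sigma(A)$. Then $K:=B^{1/2}(A-E)^{-1}B^{1/2}$ is compact and self-adjoint. Since $(A-E)\psi$ vanishes outside $\supp\psi$, it equals $B^{1/2}g$ for some $g$ with $\|g\|\le c^{1/2}\delta$. On the other hand, $\|Kg\|=\|B^{1/2}\psi\|\ge c^{1/2}$. Hence $Kv=\kappa v$ for some $v\ne0$ and some real $\kappa$ with $|\kappa|\ge1/\delta$. The function $\phi:=(A-E)^{-1}B^{1/2}v$ satisfies $B^{1/2}\phi=\kappa v\ne0$ and $(A-E)\phi=\kappa^{-1}B\phi$. Take $t=-1/\kappa$.
\end{proof}

\subsection{Averaging}
Let $E_0\in\sigma(H_0+\tau U)$ with $0<\tau<1$, and set
\[
 \delta:=\tfrac12\min\{\tau,1-\tau\},\qquad \eps:=\frac{C_{u,-}\,\delta}{2+C_{u,+}}<\delta .
\]
As $C_c^\infty(\R^d)$ is a core for $H_0+\tau U$, it contains a normalised $\psi$ with $\|(H_0+\tau U-E_0)\psi\|\le\eps$. Let $\cK$ be the finite set of those $k$ for which $\supp u_k$ meets $\supp\psi$. Put $m:=|\cK|$ and $B:=\sum_{k\in\cK}u_k$, so that $B=U\ge C_{u,-}$ on $\supp\psi$.

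Suppose that $\supp\psi\subset\Lambda_L$, and let $J\subset[E_0-\eps,E_0+\eps]$ be an interval. If $|\omega_k-\tau|\le\eps$ for all $k\in\cK$, then
\[
 \|(H_L-E)\psi\|\le(2+C_{u,+})\,\eps=C_{u,-}\,\delta\qquad\text{for all }E\in J.
\]
For such $\omega$, Lemmas~\ref{le:cross} and~\ref{le:family}(i) give
\begin{equation}\label{eq:det}
 \int_{-\delta}^{\delta}\Tr\big(B\,\id_J(H_L+tB)\big)\,dt\ge|J| .
\end{equation}
Adding $tB$ amounts to adding $t$ to each $\omega_k$ with $k\in\cK$, and for $|t|\le\delta$ the shifted values stay in $[0,1]$. So (V1$'$) implies, for each such $t$,
\[
 \E\big[\Tr\big(B\,\id_J(H_L)\big)\big]\ge\rho_-^m\;\E_{\cK^c}\bigg[\int_{[\tau-\eps,\tau+\eps]^{\cK}}\Tr\big(B\,\id_J(H_L+tB)\big)\prod_{k\in\cK}d\omega_k\bigg],
\]
where $\E_{\cK^c}$ averages over the other coupling constants. We average over $t\in[-\delta,\delta]$ and use \eqref{eq:det} to get
\[
 \E\big[\Tr\big(B\,\id_J(H_L)\big)\big]\ge\frac{(2\eps\rho_-)^m}{2\delta}\,|J| .
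\]
The same bound holds for $B(\,\cdot-j)$ whenever $j\in\Z^d$ and $j+\supp\psi\subset\Lambda_L$. For large $L$ there are at least $L^d/2$ such $j$. Since $\sum_{j\in\Z^d}B(\,\cdot-j)=mU\le mC_{u,+}$, summing over them yields
\[
 \E\big[\Tr\id_J(H_L)\big]\ge\frac{(2\eps\rho_-)^m}{4\delta\,m\,C_{u,+}}\,|J|\,L^d .
\]
Finitely many of the intervals $(E_0-\eps,E_0+\eps)$, say $p$, cover $I$. One of them meets $[E_1,E_2]$ in an interval $J$ of length at least $(E_2-E_1)/p$. This proves \eqref{eq:lower}.

\subsection{The range of energies}\label{sec:range}
Put $c:=C_{u,-}$ and let $E\in\Int(\Sigma_0+[0,c])$. The closed set $\Sigma_0$ meets $[E-c-\eta,E-\eta]$ for all small $\eta>0$, so it contains a point $E'\in[E-c,E)$. We choose $E'>E-c$ if possible.

By Floquet theory \cite[Sect.~XIII.16]{RS}, $E'=\lambda(0)$ for an analytic eigenvalue branch $\lambda(\tau)$ of $H_0+\tau U$ on the unit cell with a quasi-periodic boundary condition, and $\lambda(\tau)\in\sigma(H_0+\tau U)$. With $\phi$ the normalised eigenfunction, $\lambda'=\langle\phi,U\phi\rangle\ge c$. This inequality is strict unless $U=c$ almost everywhere. Indeed, by unique continuation \cite{dFG,JK}, a non-zero solution of a Schr\"odinger equation with bounded potential on a connected open set cannot vanish on a set of positive measure. Therefore $\lambda(0)<E<\lambda(1)$ unless $E$ is exceptional, and then $E\in\Sigma^\circ$ by continuity. \qed

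\section{Proof of Theorem \ref{th:ssf}}\label{sec:ssf}

Below, $C$ denotes constants that depend only on $E_+$ and the model. Functions and spectral projections on $G$ are extended by zero to $\R^d$. We define
\[
 r(x):=\big|\,|x-x_0|_\infty-l/2\,\big|,\qquad S:=\{x\in\R^d: r(x)<\pi/2\}.
\]
Thus $r$ is the distance to $\Gamma$ in the maximum norm, and $|\nabla r|=1$ almost everywhere. Put $M:=|E_+|+\|V_0\|_\infty+3$ and $h:=M^{-1/2}$. On an open rectangular box $Q$ with sides at most $h$, the second Neumann eigenvalue of $-\Delta$ is at least $\pi^2/h^2\ge2M$. This gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
 \int_Q|f|^2\le|\langle e_Q,f\rangle|^2+\frac1{2M}\int_Q|\nabla f|^2,\qquad e_Q:=|Q|^{-1/2}\id_Q,\quad f\in H^1(Q).
\end{equation}

\subsection{From the boundary condition to a potential}

\begin{lemma}\label{le:ims}
For all $E\le E_+$ and all $\omega\in[0,1]^{\Z^d}$,
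\[
 N(E,H_G^N)\le N(E,H_G^D-\id_S)+C(1+l)^{d-1}.
\]
\end{lemma}

\begin{proof}
The layer $S$ has bounded thickness. Up to a null set, we can therefore tile it by a family $\mathcal Q$ of at most $C(1+l)^{d-1}$ open boxes that have sides at most $h$ and do not meet $\Gamma$.

Let $X$ be the range of $\id_{(-\infty,E]}(H_G^N)$ and let $\theta:=\min\{r,\pi/2\}$. For $\phi\in X$ put $\phi_1:=\phi\sin\theta$ and $\phi_2:=\phi\cos\theta$. Then $\phi_1\in H_0^1(G)$, while $\phi_2$ vanishes outside $S$ and lies in $H^1(Q)$ for every $Q\in\mathcal Q$. Consider the form
\[
 q[f]:=\int_G\Big(|\nabla f|^2+(V_0+V_\omega-\id_S-E)|f|^2\Big).
\]
Since $|\nabla\phi_1|^2+|\nabla\phi_2|^2=|\nabla\phi|^2+|\nabla\theta|^2|\phi|^2$ and $|\nabla\theta|^2=\id_S$, we have
\begin{equation}\label{eq:ims}
 q[\phi_1]+q[\phi_2]=\langle\phi,(H_G^N-E)\phi\rangle\le0 .
\end{equation}
The conditions $\langle e_Q,\phi_2\rangle=0$ for $Q\in\mathcal Q$ define a subspace $X_0\subset X$ of codimension at most $|\mathcal Q|$. On $X_0$, \eqref{eq:poincare} gives $\int_G|\nabla\phi_2|^2\ge2M\|\phi_2\|^2$. Hence $q[\phi_2]\ge M\|\phi_2\|^2$, and \eqref{eq:ims} yields
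\[
 q[\phi_1]\le-M\|\phi_2\|^2\le0 .
\]
In particular, $\phi_1=0$ implies $\phi_2=0$ and so $\phi=0$. Thus $\phi\mapsto\phi_1$ maps $X_0$ injectively to a subspace of $H_0^1(G)$ on which $q\le0$. By the min-max principle, $N(E,H_G^D-\id_S)\ge\dim X_0\ge\dim X-|\mathcal Q|$.
\end{proof}

\subsection{A Wegner estimate for the layer}

\begin{lemma}\label{le:local}
Let $t\in[-1,0]$, let $J\subset(-\infty,E_++1]$ be a bounded interval, and put $P:=\id_J(H_G^D+t\id_S)$. Then
\[
 \E\big[\Tr(\id_SP)\big]\le C(1+l)^{d-1}|J| .
\]
\end{lemma}

\begin{proof}
The weight $w:=e^{-r}$ satisfies $|\nabla w|=w$, $\ \id_S\le e^\pi w^2$ and
\[
 \|w\|^2=d\,2^d\int_0^\infty s^{d-1}e^{-|2s-l|}\,ds\le C(1+l)^{d-1}.
\]
Let $\phi$ be a real eigenfunction of $H_G^D+t\id_S$ with eigenvalue $\lambda\in J$. Then $w\phi\in H^1(\R^d)$, and testing the eigenvalue equation with $w^2\phi$ gives
\[
 \|\nabla(w\phi)\|^2=\int(\lambda-V_0-V_\omega-t\id_S)\,w^2\phi^2+\int|\nabla w|^2\phi^2\le M\|w\phi\|^2 .
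\]
Tile $\R^d$ by a grid of cubes $Q$ of side $h$. Summing \eqref{eq:poincare} for $f=w\phi$, we get
\[
 \|w\phi\|^2\le\sum_Q|\langle we_Q,\phi\rangle|^2+\tfrac12\|w\phi\|^2 .
\]
We absorb the last term and sum over an orthonormal eigenbasis of the range of $P$:
\begin{equation}\label{eq:trace}
 \Tr(w^2P)\le2\sum_Q\|P(we_Q)\|^2 .
\end{equation}

Next, let $f\in L^2$ be non-random and supported in one cube $Q$. Write $f=\sum_ku_k^{1/2}g_k$ with $g_k:=u_k^{1/2}f/U$. At most $C$ terms are non-zero, and $\sum_k\|g_k\|^2\le\|f\|^2/C_{u,-}$. In the $k$-th term we integrate over $\omega_k$ first and apply Lemma~\ref{le:family}(ii) with $B=u_k$. This gives
\begin{equation}\label{eq:vector}
 \E\big[\|Pf\|^2\big]\le C\sum_k\E\big[\|Pu_k^{1/2}g_k\|^2\big]\le C\|\rho\|_\infty|J|\sum_k\|g_k\|^2\le C|J|\,\|f\|^2 .
\end{equation}
Since $\sum_Q\|we_Q\|^2=h^{-d}\|w\|^2$, the lemma follows from \eqref{eq:trace} and \eqref{eq:vector}.
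\end{proof}

\subsection{Conclusion}
The function $E\mapsto\xi(E,H_G^D-\id_S,H_G^D)$ is non-negative and right-continuous. For $E\le E_+$, Fatou's lemma and Lemmas~\ref{le:family}(i) and~\ref{le:local} therefore give
\begin{align*}
 \E\big[\xi(E,H_G^D-\id_S,H_G^D)\big]
 &\le\liminf_{\eps\searrow0}\frac1\eps\int_{-1}^0\E\Big[\Tr\big(\id_S\,\id_{[E,E+\eps]}(H_G^D+t\id_S)\big)\Big]dt\\
 &\le C(1+l)^{d-1}.
\end{align*}
Finally, $H_G^N\le H_G^D$ and Lemma~\ref{le:ims} show that
\[
 0\le\xi(E,H_G^N,H_G^D)\le\xi(E,H_G^D-\id_S,H_G^D)+C(1+l)^{d-1}.
\]
Taking expectations proves the theorem. \qed

\appendix

\section{The two degenerate cases}

We assume (K), (V1) and (V2). Exceptional energies do occur: take any $H_0$ with a gap of finite length $c$, and let $u=c\id_{\Lambda_1}$.

\begin{proposition}\label{pr:exc}
If $E$ is exceptional, then
\[
 \lim_{\eps\searrow0}\ \limsup_{L\to\infty}\ \frac1{\eps L^d}\,\E\big[\Tr\id_{[E-\eps,E+\eps]}(H_L)\big]=0 .
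\]
\end{proposition}

\begin{proof}
Let $c:=C_{u,-}$, $\ \eps,\eta\in(0,1/2)$ and $P:=\id_{[E-\eps,E+\eps]}(H_L)$. Constants do not depend on $\eps$ or $L$, and they depend on $\eta$ only where indicated. We take $L$ large in terms of $\eps$ and $\eta$.

Let $\phi$ be a normalised eigenfunction of $H_L$ in the range of $P$. Choose $\chi\in C_c^\infty(\Lambda_1;[0,1])$ equal to $1$ on $\Lambda_{1-\eta}$. Then $f:=\chi(\cdot/L)\phi$ satisfies $\|(H-E)f\|\le\eps+C_\eta/L\le2\eps$. Since $\dist(E-c/2,\Sigma_0)\ge c/2$, it follows that $\|(V_\omega-c/2)f\|\ge(c/2)\|f\|-2\eps$. For $Y:=c^2/4-(V_\omega-c/2)^2\ge0$ this implies
\begin{equation}\label{eq:Y}
 \int_{\Lambda_{(1-\eta)L}}Y|\phi|^2\le\langle f,Yf\rangle\le2c\eps .
\end{equation}

We use the grid of Lemma~\ref{le:local} with $E_+=E$. Fix $a\in h\Z^d$ so large that no $\supp u_k$ meets both a cube $Q$ and $Q+a$. Let $Q^+$ be an open ball of fixed radius, concentric with $Q$, that contains the closures of both cubes. If $Q^+\subset\Lambda_L$, then
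\begin{equation}\label{eq:ucp}
 \int_Q|\phi|^2\le\eta\int_{Q^+}|\phi|^2+C_\eta\int_{Q+a}|\phi|^2 .
\end{equation}
Otherwise, a sequence of solutions with uniformly bounded potentials, normalised on $Q^+$, would have a subsequence converging in $L^2_{\mathrm{loc}}(Q^+)$ to a solution that vanishes on $Q+a$ but not on $Q$. This contradicts unique continuation as stated in Section~\ref{sec:range}.

Let $\Omega_Q$ be the event that $\omega_k\notin[\eta,1-\eta]$ for some $k$ such that $\supp u_k$ meets $Q+a$. Then $\PP(\Omega_Q)\le C\eta$, and $\Omega_Q$ is independent of the variables integrated in \eqref{eq:vector} for $f=e_Q$. Outside $\Omega_Q$ we have $Y\ge c^2\eta/2$ on $Q+a$. We use \eqref{eq:vector} on $\Omega_Q$ and \eqref{eq:ucp} on its complement. For $Q^+\subset\Lambda_{(1-\eta)L}$ this gives
\[
 \E\big[\|Pe_Q\|^2\big]\le C\eta\eps+\eta\,\E\big[\Tr(\id_{Q^+}P)\big]+C_\eta\,\E\big[\Tr(\id_{Q+a}YP)\big].
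\]
At most $C\eta L^d$ other cubes meet $\Lambda_L$, and for each of them $\E[\|Pe_Q\|^2]\le C\eps$. Inequality \eqref{eq:trace} also holds with $w=1$, by the same proof. Together with \eqref{eq:Y} it yields
\[
 \E[\Tr P]\le C\eta\eps L^d+(C\eta+C_\eta\eps)\,\E[\Tr P].
\]
Now let $L\to\infty$, then $\eps\searrow0$, and then $\eta\searrow0$.
\end{proof}

The next proposition applies, for large $L$, to any compact interval with the bottom of the almost sure spectrum in its interior. So it applies in the localised regime as well.

\begin{proposition}\label{pr:small}
Let $d\ge2$ and $G=\Lambda_L\setminus\overline{\Lambda_l}$ with $L$ fixed. Suppose that, with positive probability, the lowest eigenvalue $\lambda$ of $H_L$ lies in the interior of the compact interval $I$. Then
\[
 l^{1-d}\sup_{E\in I}\E\big[\xi(E,H_G^N,H_G^D)\big]\to\infty\qquad\text{as }l\searrow0 .
\]
\end{proposition}

\begin{proof}
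Fix $\omega$ with $\lambda\in\Int I$, and let $l$ be small. The constants $c,C>0$ may depend on $\omega$ and $L$. The normalised ground state $\phi$ of $H_L$ is continuous and positive. Using $\phi|_G$ as a trial function gives $\inf\sigma(H_G^N)\le\lambda+Cl^d$.

Let $\lambda+\eta:=\inf\sigma(H_G^D)$, and write the normalised ground state of $H_G^D$ as $\alpha\phi+v$ with $v\perp\phi$ in $L^2(\Lambda_L)$. The form of $H_L-\lambda$ has the value $\eta$ at $v$. As $\lambda$ is simple, we get $\|v\|_{H^1}^2\le C\eta$ and $|\alpha|^2\ge1-C\eta$. On $\Lambda_l$ we have $v=-\alpha\phi$. Hence Sobolev's inequality with $p=4d/(2d-3)$ gives
\[
 |\alpha|^2\,l^{d-3/2}\le C\|v\|_{L^p}^2\le C\eta ,
\]
and so $\eta\ge c\,l^{d-3/2}$. Thus $\xi(E,H_G^N,H_G^D)\ge1$ for $\lambda+Cl^d\le E<\lambda+c\,l^{d-3/2}$. It follows that $l^{1-d}\int_I\xi(E,H_G^N,H_G^D)\,dE\to\infty$, and Fatou's lemma completes the proof.
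\end{proof}

\end{document}
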